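\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\newcommand{\RR}{\m                athbb{R}}
\renewcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{On homotopy obstructions to constant scalar curvature K\"ahler metrics in general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every complex dimension $n\geq 3$ we construct projective manifolds of general type such that no compact K\"ahler manifold homotopy equivalent to them carries an extremal metric, in any K\"ahler class. No such example exists in dimension two. In dimension three the examples are modifications of K\"ahler--Einstein manifolds, and their homotopy type forces an arbitrarily large lower bound for the scale invariant distance between the scalar curvature and its mean.
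\end{abstract}
\maketitle

\section{Introduction}

This paper shows that the homotopy type of a manifold of general type can rule out all K\"ahler metrics of constant scalar curvature (Kcsc for short).

Let $X$ be a compact Kcsc manifold or orbifold and $\pi\colon Y\to X$ a smooth K\"ahler modification. Arezzo--Pacard \cite{AP1,AP2} and Arezzo--Lena--Mazzieri \cite{ALM} produce Kcsc metrics on $Y$ when $\pi$ is modelled on scalar flat ALE spaces, subject to balancing conditions if $X$ has holomorphic vector fields. Blow ups of submanifolds and resolutions of Fano type are treated in \cite{SS,BJT}. Smooth minimal models carry Kcsc metrics \cite{JSS,Song,SD1}, and every projective variety is birational to a Kcsc manifold \cite{SD2}.

As discussed in \cite{ALM}, one can move two parameters in a problem of this kind: the K\"ahler class and the complex structure. If both are left completely free, what remains is a topological question.

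\smallskip
\emph{Does the smooth manifold underlying a variety of general type always carry a Kcsc metric, for some complex structure and in some K\"ahler class?}
\smallskip

For surfaces the answer is positive \cite{AP1}. More generally, Shu \cite{Shu} proved that every compact K\"ahler surface is deformation equivalent to one with an extremal metric. In particular, the obstructions found on ruled surfaces by Levine \cite{Lev} and Burns--de Bartolomeis \cite{BdB} disappear under deformation. Ross \cite{Ross} found unstable classes on surfaces of general type, but those surfaces are K\"ahler--Einstein.

Our main result gives a negative answer in all higher dimensions.

\begin{teo}\label{main}
For every $n\geq 3$ there is a smooth projective $n$-fold $W$ of general type such that no compact K\"ahler manifold homotopy equivalent to $W$ admits an extremal K\"ahler metric. Infinitely many homotopy types occur in each dimension.
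\end{teo}

In dimension three the obstruction is quantitative. Recall that a fake projective plane is a projective surface $S\not\cong\PP^2$ with $b_1=0$ and $b_2=1$. Such surfaces exist \cite{Mum2,CS}, they are quotients of the ball, and $K_S^2=9$. We write $s_\omega$ for the scalar curvature of $\omega$ and $\bar s$ for its mean.

\begin{teo}\label{three}
Let $S$ be a fake projective plane and $A>0$. There are a curve $B$ of genus at least two, a smooth projective threefold $Y$ and a birational morphism $Y\to B\times S$ with the following property. If $Y'$ is a compact K\"ahler manifold homotopy equivalent to $Y$, then
\begin{enumerate}
\item $Y'$ is projective, of general type, and K-unstable for every polarization;
\item every K\"ahler metric $\omega$ on $Y'$ satisfies
\[
\int_{Y'}|s_\omega-\bar s|^3\,\omega^3\geq A .
\]
\end{enumerate}
\end{teo}

The integral is scale invariant. The threefold $B\times S$ is K\"ahler--Einstein and has no holomorphic vector fields. We obtain $Y$ by blowing up points and smooth curves, which gives a Kcsc manifold by \cite{AP1,BJT}, and then performing disjoint Atiyah flops. Thus some hypothesis on the resolution is needed in the gluing theorems above, even if one may change the complex structure at will.

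The mechanism is the following. Blow up a point with weight $t$, and then many curves through it with weights $a_j$. If all weights are small, the resulting class is unstable as soon as $\sum a_j$ is much larger than $t$. On an iterated blow up one escapes by taking $a_j\ll t$. Flops prevent this: at a point where three curves meet, they impose the triangle inequalities on the three weights. A tree of such points forces $\sum a_j\gg t$ in every K\"ahler class, and further curves force all weights to be small.

These inequalities must then be proved for an unknown complex structure. The fundamental group provides a birational morphism $Y'\to B'\times S'$, about which we know only intersection numbers. To control it we add two extra curves, called probes, through each blown up point. They allow us to read the exceptional divisors and the canonical class of $Y'$ from the cubic form on $H^2$.

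Several ideas are borrowed. Constraining K\"ahler classes through the order of blow ups goes back to Hironaka \cite{Hir}. Recovering blow ups from the cohomology ring, once a holomorphic map to a model is known, is the strategy of Voisin \cite{Voi}; see also \cite{ST} for the topology of K\"ahler threefolds. The test for instability is that of Ross--Thomas \cite{RT}. Our argument depends on the fundamental group, and we do not know whether there are simply connected examples of general type.

\section{Notations and preliminaries}

We use the same letter for a divisor, its real cohomology class and its pull back. An equality between products of two classes on a threefold is meant in $H^4(\,\cdot\,,\RR)$.

\subsection{The Hodge index theorem}
Let $Y$ be a smooth projective threefold and $\alpha$ an ample class. Distinct prime divisors satisfy $RR'\alpha\geq0$, with equality exactly when they are disjoint. The Hodge index theorem on a resolution of $R$ gives the following.

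\begin{lemma}\label{hodge}
Let $R\subset Y$ be a prime divisor and $\zeta,H$ real divisor classes.
\begin{enumerate}
\item The quadratic form $\zeta\mapsto\zeta^2R$ has at most one positive eigenvalue.
\item If $\zeta R=0$, then $\zeta$ has degree zero on every curve in $R$.
\item If $H^2R=0$, $HR\neq0$ and $\zeta HR=0$, then $\zeta^2R\leq0$.
\end{enumerate}
\end{lemma}

\subsection{The slope obstruction}
Let $\alpha$ be ample and rational, and put $\kappa=K_Y\alpha^2/\alpha^3$. Let $\mu\colon\tilde Y\to Y$ be the blow up of an ideal sheaf $\mathcal I$, with $\mathcal I\OO_{\tilde Y}=\OO(-G)$. Assume that $\tilde Y$ is Gorenstein and that $\alpha_u=\alpha-uG$ is nef for $0\leq u\leq c$. Set
\[
\Phi=\int_0^c\big[(K_{\tilde Y}+G)\alpha_u^2-\kappa\,\alpha_u^3\big]\,du,\qquad
\Psi=\int_0^c(\alpha^3-\alpha_u^3)\,du .
\]

\begin{prop}\label{slope}
If $\Phi<0$, then $(Y,\alpha)$ is K-unstable and the K-energy of $\alpha$ is unbounded below. Moreover every K\"ahler form $\omega\in\alpha$ satisfies
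\[
\|s_\omega-\bar s\|_{L^3}\geq c_0\,\frac{|\Phi|}{c^{1/3}\Psi^{2/3}},
\]
where $c_0>0$ is a universal constant.
\end{prop}

\begin{proof}
We omit universal factors, which depend only on conventions. By continuity we may assume that $c$ is rational and $\alpha_c$ is ample. The deformation to the normal cone of $\mathcal I$ with parameter $c$ is then an ample test configuration. By the weight computation of \cite[Section 4]{RT} and Riemann--Roch on $\tilde Y$, its Donaldson--Futaki invariant is $3\Phi/V$ and its mean weight is $-\Psi/V$, where $V=\alpha^3$.

A smooth positive metric on this test configuration gives K\"ahler potentials $\phi_\tau$ with $-c\tau-C\leq\phi_\tau\leq0$. By the slope formulas of \cite{BHJ}, the K-energy $\mathcal M$ and the Monge--Amp\`ere energy $\mathcal E$ satisfy
\[
\lim_{\tau\to\infty}\mathcal M(\phi_\tau)/\tau\leq 3\Phi/V,\qquad
\lim_{\tau\to\infty}\mathcal E(\phi_\tau)/\tau=-\Psi/V .
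\]
This proves the first two assertions.

Let $-w$ be the initial velocity of the weak geodesic from $0$ to $\phi_\tau$. Then $0\leq w\leq c\tau+C$ and $\int w\,\omega^3=-V\mathcal E(\phi_\tau)$. The convexity of the K-energy and the subslope inequality \cite[Theorem 1.1, Lemma 3.5]{BB} give
\[
V\mathcal M(\phi_\tau)\geq\int w\,(s_\omega-\bar s)\,\omega^3
\geq-\|s_\omega-\bar s\|_{L^3}\,\|w\|_{L^\infty}^{1/3}\|w\|_{L^1}^{2/3}.
\]
Divide by $\tau$ and let $\tau\to\infty$.
\end{proof}

\subsection{Holomorphic maps from the fundamental group}

\begin{lemma}\label{rigid}
Let $Z=S_0\times B_1\times\dots\times B_m$, where $S_0$ is a smooth compact quotient of the two dimensional ball and the $B_i$ are curves of genus at least two. Let $W'$ be a compact K\"ahler manifold of the same dimension, and $u\colon W'\to Z$ a continuous map of degree $\pm1$ inducing an isomorphism on $\pi_1$. Then $W'$ is projective and there is a birational morphism
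\[
W'\to S_0'\times B_1'\times\dots\times B_m',
\]
where $S_0'$ is $S_0$ or its conjugate and $B_i'$ is diffeomorphic to $B_i$. It is homotopic to $u$ under these identifications.
\end{lemma}

\begin{proof}
Since $u^*$ is injective on real cohomology, a harmonic representative of $W'\to S_0$ has real rank four somewhere. By Siu's theorem \cite{Siu} it is holomorphic or antiholomorphic.

A surjection from the fundamental group of a compact K\"ahler manifold onto a surface group of genus at least two, with finitely generated kernel, is induced by a holomorphic fibration onto a curve of the same genus \cite[Theorem 4.3]{Cat}. This gives the maps to the $B_i'$.

The product map is homotopic to $u$ because $Z$ is aspherical. It is holomorphic of degree one, hence bimeromorphic. So $W'$ is Moishezon and K\"ahler, and therefore projective.
\end{proof}

\section{The model threefold}

\subsection{The combinatorial data}
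Fix an integer $r\geq12$. Choose $k$ so large that
\begin{equation}\label{eq:k}
8n_0\eta<1,\qquad\text{where }\ \eta=(2/3)^k,\quad n_0=\big\lceil (r2^{k+1}+4)^{1/2}\big\rceil .
\end{equation}
This is possible because $\frac23\sqrt2<1$.

Take two vertices $1$ and $2$. Make each of them the root of $r$ complete binary trees of depth $k$, otherwise disjoint. There are $r2^{k+1}$ leaves in all. A \emph{triple} consists of a vertex and its two children in one of the trees.

Let $Q$ be a set with one element for each triple and one further element $p$. For each $q\in Q$ introduce two new indices, the \emph{probes} at $q$. The set $I_h$ of \emph{horizontal} indices consists of the vertices, the probes, and three more indices $0,\infty,*$. To each $q$ we attach a set $J_q$ of \emph{principal} indices and a set $J_q'$ of \emph{secondary} ones:
\begin{itemize}
\item if $q\neq p$, then $J_q$ is the corresponding triple and $J_q'$ consists of the two probes at $q$;
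\item $J_p=\{1,2\}$, and $J_p'$ consists of all the leaves, $\infty$, $*$ and the two probes at $p$.
\end{itemize}

\subsection{The curves}
Fix a fake projective plane $S$. On a product $X=B\times S$, let $F$ be the class of $\{b\}\times S$ and $L$ the pull back of $K_S$. They span $H^2(X,\RR)$, and $F^2=0$, $L^3=0$, $FL^2=9$.

\begin{lemma}
There are a curve $B$ of genus $g\geq2$ and maps $\gamma_i\colon B\to S$, for $i\in I_h$, whose graphs $C_i\subset X$ have the following properties.
\begin{enumerate}
\item The maps $\gamma_0,\gamma_\infty$ are distinct constants. For the other indices, the degrees $d_i=L\cdot C_i$ are positive and pairwise distinct.
\item Each $q\in Q$ labels a point of $X$, which lies on $C_i$ exactly when $i\in J_q\cup J'_q$. The tangent lines at $q$ are distinct, the principal ones are independent, and no secondary one lies in a plane spanned by two principal ones.
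\item In a suitable basis of $T_pX$, the principal tangent lines are spanned by $(1,0,0)$ and $(0,1,0)$, and the secondary ones by vectors $(\xi_1,\xi_2,1)$ with $\xi_1,\xi_2\in\{1,\dots,n_0\}$.
\item $C_0$ meets each $C_\ell$, with $\ell$ a leaf, in one point and with a different tangent. These points are distinct, and there are no other intersections.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the two constants and put $I'=I_h\setminus\{0,\infty\}$. For each required intersection choose a point of $S^{I'}$ whose coordinates have exactly the required coincidences, among themselves and with the constants. Choose also a tangent vector at this point. The tangent lines of the graphs are then arbitrary points of the affine plane $T_zS\subset\PP(T_{(b,z)}X)$, those of constant maps being the origin. So every finite configuration of lines can be realized up to a linear change.

Let $B$ be a general complete intersection curve through these points, with these tangents, cut out by members of $|m\sum_i w_i\,\mathrm{pr}_i^*K_S|$. Here the $w_i$ are distinct positive integers and $m\gg0$. Let $\gamma_i$ be the projections. By Bertini's theorem $B$ is smooth and connected, and it avoids the coincidence loci, which have codimension two, away from the chosen points. The degree $d_i$ is proportional to $1/w_i$. Finally $g\geq 2$ because $S$ is hyperbolic.
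\end{proof}

Choose $\nu$ such that the ideal of the diagonal in $S\times S$ is globally generated after twisting by $\nu K_{S\times S}$. The same $\nu$ works for the conjugate of $S$. With $d_0=d_\infty=0$, set
\begin{equation}\label{eq:M}
\Lambda=2+\nu\sum_{i\in I_h}(d_i+1)+(2g+5)|Q|,\qquad\text{and fix an integer }\ M\geq2^{k+2}(2g+3\Lambda).
\end{equation}

We now add $M$ \emph{vertical} indices $v$. Choose distinct large primes $m_v$ such that the largest one, $m_{\max}$, is at least $M$ times the sum of the others. Choose distinct general points $b_v\in B$. Let $C_v\subset\{b_v\}\times S$ be a smooth curve in $|m_vK_S|$ which meets $C_0$ and $C_*$ and no other horizontal curve.

The remaining double points of $\bigcup C_i$, outside $Q$, are called \emph{crossings}. We order them by
\[
*\succ v,\qquad v\succ0,\qquad 0\succ\ell\qquad(v\text{ vertical},\ \ell\text{ a leaf}).
\]
The symbol $\succ$ refers to these pairs only. Two indices are \emph{linked} if they form a crossing or are principal at the same point. No pair is linked twice.

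\subsection{Blow ups and flops}
Blow up the points of $Q$. Then blow up the strict transforms of $C_*$, of the $C_v$, of $C_0$, and of all remaining curves, in this order.

For distinct $i,j\in J_q$, consider the line in the exceptional plane over $q$ which joins the tangent directions of $C_i$ and $C_j$. Its strict transform has normal bundle $\OO(-1)^{\oplus2}$, and these curves are pairwise disjoint. Flop all of them. This gives a compact complex manifold $\pi\colon Y\to X$, with exceptional divisors $E_i$ over $C_i$ and $D_q$ over $q$. We call $\varphi_{ij}$ the flopped curves, and $f_i$ the class of a general fibre of $E_i\to C_i$.

The flops contract the chosen lines inside $D_q$. Hence $D_p$ is $\PP^1\times\PP^1$ blown up at the secondary directions, and $E_1,E_2$ cut the two rulings on it. For $q\neq p$ the surface $D_q$ is $\PP^2$ blown up at the two probe directions, and each principal $E_i$ cuts a line on it. In both cases the secondary $E_j$ cut the exceptional curves, and $D_q|_{D_q}=-(E_i+E_j)|_{D_q}$ for distinct $i,j\in J_q$.

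We write a class on $Y$ as
\begin{equation}\label{eq:alpha}
\alpha=xF+yL-\sum_i a_iE_i-\sum_q t_qD_q .
\end{equation}
The following relations are read off from the construction.
\begin{enumerate}
\item[(R1)] $\alpha f_i=a_i$. For $H\in\langle F,L\rangle$ we have $HE_i=(H\cdot C_i)f_i$ and $HD_q=0$.
\item[(R2)] $D_qD_{q'}=0$ for $q\neq q'$. Also $E_iD_q=0$ unless $i\in J_q\cup J_q'$, and $E_iE_j=0$ for distinct unlinked $i,j$.
\item[(R3)] $E_jD_q=f_j=E_jF$ for $j\in J_q'$, and $E_iE_j=f_j$ for $i\succ j$.
\item[(R4)] For distinct $i,j\in J_q$ we have $E_iE_j=\varphi_{ij}$ and $\alpha\varphi_{ij}=a_i+a_j-t_q$. Moreover
\[
D_q(D_q+E_i+E_j)=0,\qquad D_q^3=-2D_q^2E_i>0 .
\]
\item[(R5)] $D_p^3=2$, and $E_1(E_2+D_p-F)=E_2(E_1+D_p-F)=0$.
\item[(R6)] Put $u_q=2t_q-\sum_{i\in J_q}a_i$. Then
\begin{align*}
D_p(E_1+E_2)\alpha&=u_p, & D_p\alpha^2&=2(t_p-a_1)(t_p-a_2)-\textstyle\sum_{j\in J_p'}a_j^2,\\
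D_qE_i\alpha&=u_q, & D_q\alpha^2&=u_q^2-\textstyle\sum_{j\in J_q'}a_j^2\qquad(q\neq p,\ i\in J_q).
\end{align*}
\item[(R7)] $E_0^3=M$, and $E_j^3=d_j+2$ if $j$ is a probe or $\infty$.
\end{enumerate}
For (R7), the normal bundle of $C_j$ has degree $-d_j$. Blowing up a point of $C_j$ lowers this degree by two, and blowing up a curve which crosses $C_j$ lowers it by one.

\begin{lemma}
$Y$ is projective.
\end{lemma}

\begin{proof}
It suffices to find a rational class \eqref{eq:alpha} which is ample on all fibres of $\pi$. Give a vertex of depth $h$ the weight $a_i=(2/3)^h$, so that the leaves have weight $\eta$. Put
\[
a_0=2\eta,\qquad a_v=3\eta,\qquad a_*=4\eta,\qquad t_p=\tfrac32,
\]
and give $\infty$ and the probes the weight $\eta/100$. If $q$ is a triple whose parent has weight $w$, put $t_q=\frac54w$.

At a crossing $i\succ j$ the two components of the fibre have degrees $a_i-a_j>0$ and $a_j>0$. All $\varphi_{ij}$ have positive degree by (R4). For $q\neq p$ we have $u_q=w/6\geq\eta/4$, so the class is ample on $D_q$.

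On $D_p$ the class is $\OO(\frac12,\frac12)$ minus at most $n_0^2$ exceptional curves, with weights at most $4\eta$. The blown up points lie in an $n_0\times n_0$ grid, whose ideal is globally generated after twisting by $\OO(n_0,n_0)$. So the sum of the multiplicities of a curve $\Gamma\subset\PP^1\times\PP^1$ at these points is at most $\OO(n_0,n_0)\cdot\Gamma$. Since $4\eta n_0<\frac12$ by \eqref{eq:k}, Nakai's criterion applies.
\end{proof}

\section{Recovering the exceptional divisors from the topology}

Let $\N\subset H^2(Y,\RR)$ be the lattice spanned by the $E_i$ and the $D_q$.

\begin{definition}
A \emph{copy} of $Y$ is a smooth projective threefold $Y'$ with a birational morphism $\pi'\colon Y'\to X'=B'\times S'$, where $B'$ has genus $g$ and $S'$ is $S$ or its conjugate, together with a linear isomorphism $H^2(Y,\RR)\cong H^2(Y',\RR)$ which
\begin{itemize}
\item preserves triple products,
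\item takes $F$ and $L$, up to sign, to the analogous classes $F'$ and $L'$,
\item takes $\N$ onto the lattice spanned by the prime exceptional divisors of $\pi'$.
\end{itemize}
\end{definition}

We use the isomorphism to identify the two spaces. By Poincar\'e duality (R1)--(R7) hold on $Y'$, and $FL^2=9$ forces $F'=F$. All of $H^2(Y',\RR)$ is spanned by divisors.

\begin{lemma}\label{iscopy}
A compact K\"ahler manifold $Y'$ homotopy equivalent to $Y$ is a copy of $Y$.
\end{lemma}

\begin{proof}
Let $h\colon Y'\to Y$ be a homotopy equivalence. Lemma \ref{rigid}, applied to $\pi\circ h$, gives $\pi'$. The isomorphism is $(\deg h)\,h^*$. For a birational morphism between smooth projective varieties, the prime exceptional divisors form a basis of the kernel of push forward on $H^2(\,\cdot\,,\ZZ)$. Modulo torsion, this kernel consists here of the integral classes orthogonal to $FL$ and $L^2$. It is therefore preserved.
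\end{proof}

\begin{prop}\label{recog}
Let $Y'$ be a copy of $Y$. Then $L'=L$, and the prime exceptional divisors of $\pi'$ have exactly the classes $E_i$ and $D_q$. Each $D_q$ is contracted to a point. Each $E_i$ maps onto a curve $C_i'$ with the same $F$-degree and $L$-degree as $C_i$. These curves are distinct, and $\pi'$ is their blow up outside a finite subset of $X'$. Finally
\begin{equation}\label{eq:K}
K_{Y'}=(2g-2)F+L+\sum_iE_i+2\sum_qD_q .
\end{equation}
\end{prop}

\begin{proof}
Fix an ample class $\alpha$ on $Y'$ and put $(\zeta,\zeta')=\alpha\zeta\zeta'$.

\smallskip
\emph{Step 1: divisors over curves, up to sign and up to divisors over points.}
Apply the factorization theorem for regular surfaces at the generic points of the curves over which $\pi'$ is not an isomorphism. It shows that, outside a finite subset of $X'$, the map $\pi'$ is a sequence of blow ups of smooth curves. Each centre is finite, of some degree $n_a$, over a curve $\Gamma_a\subset X'$.

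Let $P_a$ be the closure of the total transform of the corresponding exceptional divisor. Let $\N_0\subset\N$ be spanned by the prime divisors contracted to points. The $P_a$ form a basis of $\N/\N_0$. For $H$ pulled back from $X'$ we have
\[
H\N_0=0,\qquad HP_aP_b=-\delta_{ab}\,n_a\,H\cdot\Gamma_a ,
\]
as one sees by restricting to a general very ample $H$. In particular $L'\zeta^2\leq0$ on $\N$. Since $LE_v^2<0$, this gives $L'=L$.

From now on $H=F+L$. The lattice $\N_0$ is the radical of the form $-H\zeta\zeta'$ on $\N$, so $\N_0=\bigoplus\ZZ D_q$. The $P_a$ and the $E_i$ are two orthogonal bases of the positive definite lattice $\N/\N_0$. Such a basis is unique up to order and signs, because it consists of the nonzero vectors which are not sums of two nonzero orthogonal vectors. We may therefore index the $P_a$ so that
\[
P_i\equiv\epsilon_iE_i \pmod{\N_0},\qquad\epsilon_i=\pm1 .
\]
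Then $n_i\Gamma_i$ has the same degrees as $C_i$.

The first centre over a given curve has $n_i=1$, so the degrees of any later centre are integer multiples of its degrees. By the choice of the $d_i$ and the $m_v$, the only possible coincidence is $\Gamma_0=\Gamma_\infty$. Thus $P_i$ is prime for $i\neq0,\infty$. The two remaining prime divisors over curves are
\begin{equation}\label{eq:cases}
\{P_0,P_\infty\},\qquad\{P_0,\,P_\infty-P_0\}\qquad\text{or}\qquad\{P_\infty,\,P_0-P_\infty\}.
\end{equation}

\smallskip
\emph{Step 2: divisors over points.}
Let $U_c$ be the connected components of the union of the divisors contracted to points. Classes supported on different components have zero product. Since $D_qD_{q'}=0$ and $D_q^3\neq0$, the lattice spanned by the components of $U_c$ is $\bigoplus_{q\in Q_c}\ZZ D_q$, for some partition $\{Q_c\}$ of $Q$. If $j$ is a probe at $q\in Q_c$, then $P_jD_qE_j=-\epsilon_j\neq0$. Hence $P_j$ meets $U_c$.

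The form $(\,\cdot\,,\cdot\,)$ is negative definite on $\N_0$ by the Hodge index theorem, and it is nonnegative on pairs of distinct prime divisors. So, as for Mumford's pull back on surfaces \cite{Mum1}, there is a unique $R_j\in\N_0\otimes\RR$ with $P_j+R_j\perp\N_0$. It is effective, and its support is the union of the $U_c$ which meet $P_j$. By (R2), $P_j+R_j$ lies in the span of $E_j$ and $D_q$. If $j'$ is a probe at $q'\neq q$, it follows that
\[
0=(P_j+R_j,\,P_{j'}+R_{j'})=(P_j,P_{j'})+(R_j,P_{j'}).
\]
Both terms on the right are nonnegative, so no $U_c$ meets both $P_j$ and $P_{j'}$.

Hence each $U_c$ is a single prime divisor, of class $\pm D_q$, and $P_j$ misses all of them except the one belonging to $q$. The sign is $+$. Otherwise the two probes at $q$ would span a positive definite plane for the form $-D_q\zeta^2$, against Lemma \ref{hodge}(1).

\smallskip
\emph{Step 3: the classes of the divisors over curves.}
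If $R$ is a prime divisor over a curve, Lemma \ref{hodge}(3) gives
\begin{equation}\label{eq:neg}
\zeta^2R\leq0\qquad\text{whenever }\ \zeta HR=0 .
\end{equation}
This applies in particular to $\zeta=D_q$.

Let $j$ be a probe at $q$. By Step 2, $P_j=\epsilon_jE_j+mD_q$, and \eqref{eq:neg} gives $m\leq0$. The fibre of $X'\to B'$ through $\pi'(D_q)$ gives an effective divisor in the class $F-D_q$ which does not contain $P_j$. By (R3),
\[
0\leq(F-D_q,P_j)=-m\,(D_q,D_q).
\]
So $m\geq0$, and $P_j=\epsilon_jE_j$.

Let now $R$ be a prime divisor over a curve, not coming from a probe, and let $\lambda_q$ be its coefficient along $D_q$. With $j$ a probe at $q$, we have $0\leq(R,P_j)=\lambda_q(F,P_j)$, so $\lambda_q\geq0$. If $R=P_i$ with $i\in J_q$, then \eqref{eq:neg} and (R4) give $\lambda_q\leq\epsilon_i/2$. Hence $\lambda_q=0$ and $\epsilon_i=1$. In all other cases \eqref{eq:neg} reads $\lambda_qD_q^3\leq0$, so again $\lambda_q=0$. Therefore $P_i=\epsilon_iE_i$ for all $i$.

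We can now exclude the last two cases of \eqref{eq:cases}. In the second one, $P_vP_0\neq0$ and $P_vP_\infty=0$, so $(P_v,P_\infty-P_0)<0$. In the third one, $D_pP_\infty\neq0$ and $D_pP_0=0$, so $(D_p,P_0-P_\infty)<0$. Both are impossible for distinct prime divisors. So all $P_i$ are prime, and the curves $C_i'=\Gamma_i$ are distinct.

If $i\succ j$, then \eqref{eq:neg} gives $-\epsilon_i=E_j^2P_i\leq0$. Thus $\epsilon_i=1$ for all indices, except perhaps the probes and $\infty$.

\smallskip
\emph{Step 4: the remaining signs and the canonical class.}
We have
\[
K_{Y'}=(2g-2)F+L+\sum_iP_i+\sum_q\delta_qD_q,\qquad\delta_q>0 .
\]
Let $j\in J_q'$ be a probe or $\infty$, and put $P=P_j$. The product of $P$ with any basis class other than $E_j$ is a multiple of $FP$. By Lemma \ref{hodge}(2), these classes vanish on the curves $\Gamma$ contained in fibres of $P\to B'$. For such a curve $0<\alpha\Gamma=-(F,P)\,P\Gamma$, and so $P\Gamma\leq-1$.

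A whole fibre has intersection $P^2F=-1$ with $P$. Hence every fibre is irreducible and generically reduced. It is reduced because $P$ is Cohen--Macaulay, and it has arithmetic genus zero by flatness. Therefore $P$ is a $\PP^1$-bundle over $B'$, and $K_P^2=8(1-g)$.

By adjunction, $K_P$ is numerically the restriction of $2P+(2g-2+d_j+\delta_q)F$. Squaring gives $P^3=d_j+\delta_q$. On the other hand $P^3=\epsilon_j(d_j+2)$ by (R7). So $\epsilon_j=1$ and $\delta_q=2$.
\end{proof}

From now on $E_i$ and $D_q$ denote these prime divisors of $Y'$, and $p'=\pi'(D_p)$. For horizontal $i$, the curve $C_i'$ is the graph of a map $B'\to S'$. For vertical $v$, we have $C_v'=\{b_v'\}\times Z_v$ with $Z_v\equiv m_vK_{S'}$ irreducible, possibly singular. Since $E_\infty$ meets $D_p$, the curve $C'_\infty$ is the fibre of $X'\to S'$ through $p'$.

\section{The ample cone of a copy}

Let $Y'$ be a copy of $Y$ and $\alpha$ an ample class on it, written as in \eqref{eq:alpha}. By (R1), all $a_i$ are positive.

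\begin{lemma}\label{cross}
If $i\succ j$, then $a_j\leq a_i$. Moreover $\pi'(E_1\cap E_2)=\{p'\}$.
\end{lemma}

\begin{proof}
Suppose that $i\succ j$ or $(i,j)=(1,2)$. Then $E_iE_j^2=-1$. There is also a class $\zeta$ with $\zeta E_j=0$ and $\zeta f_i=-1$. In the first case take $\zeta=E_i-H/(H\cdot C_j)$, with $H=F+L$. In the second take $\zeta=E_1+D_p-F$.

A resolution $\Sigma$ of $E_i$ is an iterated blow up of a $\PP^1$-bundle over the normalization of $C_i'$. The divisors supported on fibres have a basis formed by the fibres $\Sigma_b$ and the total transforms $e_a$ of the exceptional curves. The $e_a$ are orthogonal, of square $-1$, and $0\leq e_a\leq\Sigma_{b(a)}$.

The pull back $e$ of $E_j$ to $\Sigma$ is effective and has $e^2=-1$. It is supported on fibres because $eH=0$. Hence
\[
e=e'+\sum_b n_b\Sigma_b,\qquad\text{with }\ e'=e_a\ \text{ or }\ e'=\Sigma_{b(a)}-e_a .
\]
By Lemma \ref{hodge}(2), $\zeta$ vanishes on every component of $e$. So $e$ contains no whole fibre, and all $n_b\leq0$. Thus $e\leq\Sigma_{b(a)}$.

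It follows that $E_iE_j\alpha\leq a_i$ and that $E_i\cap E_j$ lies over a single point. For $i\succ j$ we have $E_iE_j\alpha=a_j$. For $(1,2)$ the point is $p'$, because $E_1E_2D_p=1$.
\end{proof}

\begin{prop}\label{cone}
Put $t=t_p$ and $\sigma=\sum_{j\in J_p'}a_j$. Then
\begin{enumerate}
\item $\sigma\geq rt$ and $0<D_p\alpha^2\leq t^2/2$;
\item all $a_i$ and $t_q$ lie in $(0,2^{k+1}a_0]$;
\item $x\geq Ma_0/2$ and $y\geq m_{\max}a_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Distinct prime divisors intersect in effective cycles. So (R4) and (R6) give, for distinct $i,j\in J_q$,
\begin{equation}\label{eq:tri}
\tfrac12\sum_{l\in J_q}a_l\ \leq\ t_q\ \leq\ a_i+a_j .
\end{equation}
For a triple, this says that the weight of the parent is at most the sum of the weights of its children. Hence the weight of any vertex is at most the sum of the weights of the leaves below it, in any one tree. Summing over the $r$ trees of each root gives $\sigma\geq r(a_1+a_2)\geq rt$.

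By \eqref{eq:tri} we have $0\leq u_q\leq t_q$. So (R6) gives $0<D_p\alpha^2\leq u_p^2/2\leq t^2/2$, which completes (1). It also gives $a_j<t_q$ for all $q$ and all $j\in J_q'$.

By Lemma \ref{cross}, leaves have weight at most $a_0$. Hence vertices have weight at most $2^ka_0$, and $t_q\leq2^{k+1}a_0$ by \eqref{eq:tri}. The same bound follows for the secondary indices, and then for $a_v\leq a_*$. This proves (2).

Using (R1)--(R3) and (R7) we compute
\[
0<E_0\alpha^2=2a_0\Big(x-\sum_va_v\Big)+Ma_0^2-\sum_{\ell\text{ leaf}}a_\ell^2 .
\]
Since $a_v\geq a_0$, this gives $x\geq Ma_0/2$. Finally $F-E_v$ is effective, so
\[
0\leq(F-E_v)L\alpha=9(y-m_va_v),
\]
and $y\geq m_va_0$ for every $v$.
\end{proof}

The next lemma shows that these weights are small, as seen from any curve through $p'$. Put
\[
H_M=F+\frac{m_{\max}}{M}L .
\]
Since $m_{\max}\geq M$, the class $H_M-F-L$ is nef.

\begin{lemma}\label{curves}
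Let $\Gamma\subset Y'$ be an irreducible curve such that $\pi'(\Gamma)$ is a curve through $p'$. Then
\[
\sum_R\max(R\Gamma,0)\leq\Lambda\,H_M\Gamma,\qquad
\alpha\Gamma\geq t\,(2g+2\Lambda)\,H_M\Gamma,
\]
where $R$ runs over the prime exceptional divisors.
\end{lemma}

\begin{proof}
Let $i$ be horizontal. The ideal of the graph $C_i'$ is pulled back from the ideal of the diagonal of $S'\times S'$. So it is globally generated after twisting by a line bundle of class $\nu(d_iF+L)$. This gives a linear system of class $\nu(d_iF+L)-E_i$ on $Y'$ whose base locus lies over a finite subset of $X'$. Hence $E_i\Gamma\leq\nu(d_iF+L)\Gamma$.

Similarly, $(2g+1)F+5L$ is the class of a very ample line bundle on $X'$, and so $D_q\Gamma\leq((2g+1)F+5L)\Gamma$. By \eqref{eq:M}, it remains to bound the contribution of the vertical divisors by $2H_M\Gamma$.

If $\pi'(\Gamma)=C_\infty'$, then $\Gamma\subset E_\infty$, and $E_v\Gamma=0$ by (R2). Otherwise $\Gamma$ projects onto a curve in $S'$. The $Z_v$ are distinct, so this curve equals $Z_v$ for at most one $v$. For every other $v$, the divisor $B'\times Z_v$ does not contain $\pi'(\Gamma)$, and so
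\[
E_v\Gamma\leq m_vL\Gamma .
\]

We claim that $p'\notin\{b_v'\}\times S'$ for every $v$. If not, $F-D_p-E_v$ would be represented by an effective divisor not containing $E_*$. But $(F-D_p-E_v)E_*\alpha=-a_v<0$ by (R3). This proves the claim. Hence $\{b_v'\}\times S'$ does not contain $\pi'(\Gamma)$, and
\[
E_v\Gamma\leq F\Gamma .
\]
We use this last bound for the possible exceptional index and for the index with $m_v=m_{\max}$, and the previous bound for the rest. The total is at most $(2F+\frac{m_{\max}}ML)\Gamma\leq2H_M\Gamma$. This proves the first inequality.

Proposition \ref{cone} and \eqref{eq:M} now give
\[
\alpha\Gamma\geq\big(M/2-2^{k+1}\Lambda\big)a_0\,H_M\Gamma\geq2^{k+1}a_0(2g+2\Lambda)H_M\Gamma\geq t(2g+2\Lambda)H_M\Gamma .\qedhere
\]
\end{proof}

\section{The destabilizing subscheme}

We keep the same notation, assume that $\alpha$ is rational, and write $D=D_p$ and $K=K_{Y'}$. Consider the ideal
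\[
\mathcal I=\OO(-D-E_1)+\OO(-D-E_2).
\]
Its blow up $\mu\colon\tilde Y\to Y'$ is also the blow up of the local complete intersection curve $\varphi=E_1\cap E_2$. So $\tilde Y$ is a hypersurface in a $\PP^1$-bundle over $Y'$, and it is Gorenstein. If $E$ is the exceptional Cartier divisor over $\varphi$, then
\[
K_{\tilde Y}=K+E,\qquad G=D+E .
\]
By Lemma \ref{cross}, the support of $G$ lies over $p'$.

\begin{lemma}\label{room}
We have $\kappa t\leq1$, and $\alpha-uG$ is nef for $0\leq u\leq t$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a curve as in Lemma \ref{curves}. By \eqref{eq:K}, $K\Gamma\leq(2g+2\Lambda)H_M\Gamma$, and so $t\,K\Gamma\leq\alpha\Gamma$. A general complete intersection of two very ample multiples of $\alpha$ meets $D$ and is such a curve. Hence $\kappa t\leq1$.

Let $\tilde\Gamma\subset\tilde Y$ be an irreducible curve which meets $G$, and put $\Gamma=\mu(\tilde\Gamma)$. If $\Gamma\not\subset E_i$ for an index $i\in\{1,2\}$, then $\mu$ is birational on $\tilde\Gamma$. Since $E_i-E$ is effective on $\tilde Y$, we get
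\begin{equation}\label{eq:G}
G\tilde\Gamma\leq(D+E_i)\Gamma .
\end{equation}
If $\pi'(\Gamma)$ is a curve, such an $i$ exists, and Lemma \ref{curves} gives $t\,G\tilde\Gamma\leq t\Lambda H_M\Gamma\leq\alpha\Gamma$.

It remains to prove that $G\tilde\Gamma\leq0$ when $\pi'(\Gamma)=p'$. We use Lemma \ref{hodge}(2) in each of the following cases.

If $\Gamma\subset\varphi$, then $D+E_1$ and $D+E_2$ have degree zero on $\tilde\Gamma$, by (R5). The line bundle $\OO(-G)$ is a quotient of $\OO(-D-E_1)\oplus\OO(-D-E_2)$, so $G\tilde\Gamma\leq0$.

If $\Gamma\subset E_1$ and $\Gamma\not\subset E_2$, then \eqref{eq:G} and (R5) give $G\tilde\Gamma\leq(D+E_2)\Gamma=0$. The symmetric case is the same.

If $\Gamma\subset D$ and $\Gamma\not\subset E_1\cup E_2$, then \eqref{eq:G} and (R4) give $G\tilde\Gamma\leq(D+E_2)\Gamma=-E_1\Gamma\leq0$.

Otherwise $\Gamma$ lies in another prime exceptional divisor $R$, since the exceptional locus has pure codimension one. By (R2), $R$ misses $E_1$ or $E_2$, so $E\tilde\Gamma=0$. By (R2) and (R3), either $RD=0$ or $R(D-F)=0$, so $D\Gamma=0$.
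\end{proof}

\begin{prop}\label{unstable}
With $c=t$ we have $\Phi\leq-(r-11)t^3$ and $\Psi\leq8t^4$.
\end{prop}

\begin{proof}
For classes $\zeta,\zeta'$ on $Y'$, the Segre classes of $\varphi$ give
\[
E\zeta\zeta'=0,\qquad E^2\zeta=-\varphi\zeta,\qquad E^3=-\varphi(E_1+E_2)=2 .
\]
By (R3)--(R6) and \eqref{eq:K},
\[
\varphi\alpha=a_1+a_2-t,\quad\varphi D=1,\quad\varphi K=0,\quad D^2\alpha=a_1+a_2-2t,\quad D^3=2,\quad KD=D^2+\sum_{j\in J_p'}f_j .
\]
It follows that
\[
G\alpha^2=D\alpha^2,\qquad G^2\alpha=-t,\qquad G^3=1,\qquad K_{\tilde Y}G\alpha=\sigma-t,\qquad K_{\tilde Y}G^2=2 .
\]
For $0\leq u\leq t$, Proposition \ref{cone} then gives
\[
0<G\alpha_u^2=D\alpha^2+2tu+u^2\leq\tfrac72t^2 .
\]
Hence $\alpha^3-\alpha_u^3\leq\frac{21}{2}t^2u$, and $\Psi\leq8t^4$.

Let $\psi(u)$ be the integrand of $\Phi$. Then $\psi(0)=D\alpha^2\leq t^2/2$. Using $\kappa t\leq1$,
\[
\psi'(u)=-2(K_{\tilde Y}+G)G\alpha_u+3\kappa\,G\alpha_u^2=-2(\sigma-2t-3u)+3\kappa\,G\alpha_u^2\leq21t-2\sigma .
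\]
Therefore
\[
\Phi=t\psi(0)+\int_0^t(t-u)\psi'(u)\,du\leq11t^3-\sigma t^2\leq-(r-11)t^3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
By Lemma \ref{iscopy}, $Y'$ is a copy of $Y$. In particular it is projective and of general type. By Lemma \ref{room} and Propositions \ref{slope} and \ref{unstable}, every rational ample class is K-unstable. Moreover every K\"ahler form in such a class satisfies
\[
\|s_\omega-\bar s\|_{L^3}\geq c_0(r-11)/4 .
\]
Since $H^2(Y',\RR)$ is spanned by divisors, every K\"ahler form is a smooth limit of K\"ahler forms in rational classes. So the bound holds for all of them. It suffices to take $r$ large in terms of $A$.
\end{proof}

A manifold of general type has no nonzero holomorphic vector fields, so its extremal metrics are Kcsc. Also $b_2(Y)\to\infty$ as $M\to\infty$. This proves Theorem \ref{main} for $n=3$.

\section{Application to higher dimensions}

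We pass to dimension $n\geq4$ by a twisted product. The following lemma shows that the product structure is forced by the cohomology ring.

\begin{lemma}\label{product}
Let $Z$, $T$, $W$ be projective manifolds with $\dim Z=3$, and let $W\to Z\times T$ be a birational morphism. Let $\mathcal A=\mathcal B(-\Delta)$, where $\mathcal B$ is a line bundle pulled back from $Z$ and $\Delta$ is an effective exceptional divisor. If $\mathcal A$ is ample over $T$ and $c_1(\mathcal A)^4=0$ in $H^8(W,\RR)$, then $W\cong Z'\times T$ over $Z\times T$, for a modification $Z'\to Z$.
\end{lemma}

\begin{proof}
The hypotheses exclude fibres of $f\colon W\to T$ of dimension greater than three, so $f$ is flat. For $m\gg0$, the sheaf $V_m=f_*\mathcal A^m$ is locally free and is contained in $H^0(Z,\mathcal B^m)\otimes\OO_T$. Since $W$ is the relative Proj of these sheaves, it suffices to show that they are constant subbundles.

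Suppose first that $T$ is a curve. We claim that $\mathcal A$ is nef. Blow up an irreducible curve $C\subset W$, with exceptional divisor $E$. For small rational $\varepsilon>0$, the class $\mathcal A-\varepsilon E$ is ample over $T$. The direct images of its multiples are subsheaves of trivial bundles, so they have nonpositive degree. By Riemann--Roch,
\[
0\geq(\mathcal A-\varepsilon E)^4=-4\varepsilon^3\,\mathcal A\cdot C+O(\varepsilon^4),
\]
which proves the claim.

For general $z\in Z$, the curve $\{z\}\times T$ misses the image of the exceptional locus. It gives a section of $f$ of $\mathcal A$-degree zero. Let $Z'$ be the normalization of the closure of this family in the Chow variety of $W$. Since $\mathcal A$ is nef and ample on the fibres, no member has a vertical component. So every member is a section, and we obtain a birational morphism $Z'\times T\to W$ over $T$.

A curve contracted by this morphism lies in some $Z'\times\{t\}$. Its translates to all other $t\in T$ are numerically equivalent to it, so they are contracted too. The corresponding sections would then all coincide, which is impossible. Hence the morphism is finite, and so it is an isomorphism. The map to $Z$ and the divisor $\Delta$ come from $Z'$, and $V_m$ is constant.

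In general, restrict $f$ to a general complete intersection curve in $T$. By the previous case, $V_m$ has degree zero on this curve. The maximal minors of the inclusion of $V_m$ are sections of $\det V_m^*$. Those which are not identically zero therefore vanish nowhere. So $\det V_m$ is trivial, the minors are constant, and $V_m$ is a constant subbundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n\geq4$]
Choose $S$ with $H_1(S,\ZZ)$ of even order. Such fake projective planes occur in the classification of Cartwright and Steger \cite{CS}. Let $\hat S\to S$ be a connected \'etale double cover.

We have $b_1(\hat S)=0$. Indeed, holomorphic $1$-forms on $\hat S$ are anti-invariant, so their wedge products descend to $S$ and vanish. A nonconstant Albanese map would then have a curve as image. It would induce a map from $S$ onto a curve, which is impossible since $b_2(S)=1$.

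Let $\hat Y\to Y$ be the induced double cover. Let $T$ be a product of $n-3$ curves of genus two, with the product of the hyperelliptic involutions. Put
\[
W=(\hat Y\times T)/\ZZ_2 .
\]
The action is free, so $W$ is a projective manifold of general type. The involution acts by $+1$ on $H^1(\hat Y)=H^1(B)$ and by $-1$ on $H^1(T)$. Hence
\begin{equation}\label{eq:split}
H^2(W,\RR)=H^2(Y,\RR)\oplus H^2(T,\RR).
\end{equation}
In particular $b_2(W)\to\infty$ as $M\to\infty$.

Let $W'$ be a compact K\"ahler manifold homotopy equivalent to $W$, and $\hat W'$ the corresponding double cover. Lemma \ref{rigid} gives a birational morphism
\[
\hat W'\to B'\times\hat S'\times T' .
\]
The target has ample canonical bundle, so the deck involution descends to an automorphism of it. This automorphism fixes the pull back of the canonical class of each factor, so it acts on each factor. On $B'$ it acts trivially on $H^1$, and is the identity. On $\hat S'$ it is homotopic to the deck involution, and equals it by Mostow rigidity.

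The exceptional lattice of $\hat W'$ is the kernel of push forward, so it corresponds to that of $\hat Y$. Thus the first summand of \eqref{eq:split} is spanned by $F'$, $L'$ and the invariant exceptional divisors. Take an invariant ample class on $\hat W'$. Its component in this summand is rational, is ample over $T'$, and has zero fourth power. Its exceptional part is anti-effective by the negativity lemma. So Lemma \ref{product} applies to a multiple of it, and
\[
\hat W'\cong\hat Y'\times T',
\]
with the involution acting on each factor.

The quotient $Y'=\hat Y'/\ZZ_2$ is smooth and maps birationally to $B'\times S'$. The homotopy equivalence identifies $H^2(Y',\RR)$ with $H^2(Y,\RR)$, and it preserves triple products up to one global sign. It also identifies the exceptional lattices, which are the invariant parts of those of the double covers. After correcting the sign, $Y'$ is a copy of $Y$.

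Suppose that $W'$ has an extremal metric. It is Kcsc because $W'$ is of general type. By \eqref{eq:split}, its class is $\alpha+\gamma$, with $\alpha$ ample on $Y'$ and $\gamma$ K\"ahler on $T'$. By the openness theorem of LeBrun--Simanca \cite{LS} we may assume that $\alpha$ is rational. The K-energy of $\alpha+\gamma$ on $\hat Y'\times T'$ is bounded below \cite{BB}.

Take a product reference metric. On potentials pulled back from $Y'$, this K-energy is a positive multiple of the K-energy of $(Y',\alpha)$. The latter is unbounded below by Lemma \ref{room} and Propositions \ref{slope} and \ref{unstable}. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALM} C. Arezzo, R. Lena, L. Mazzieri, \emph{On the resolution of constant scalar curvature K\"ahler orbifolds}, arXiv preprint, 2014.

\bibitem{AP1} C. Arezzo, F. Pacard, \emph{Blowing up and desingularizing constant scalar curvature K\"ahler manifolds}, Acta Math. 196 (2006), 179--228.

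\bibitem{AP2} C. Arezzo, F. Pacard, \emph{Blowing up K\"ahler manifolds with constant scalar curvature II}, Ann. of Math. 170 (2009), 685--738.

\bibitem{BB} R. Berman, B. Berndtsson, \emph{Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics}, J. Amer. Math. Soc. 30 (2017), 1165--1196.

\bibitem{BHJ} S. Boucksom, T. Hisamoto, M. Jonsson, \emph{Uniform K-stability and asymptotics of energy functionals in K\"ahler geometry}, J. Eur. Math. Soc. 21 (2019), 2905--2944.

\bibitem{BJT} S. Boucksom, M. Jonsson, A. Trusiani, \emph{Weighted extremal K\"ahler metrics on resolutions of singularities}, arXiv:2412.06096.

\bibitem{BdB} D. Burns, P. de Bartolomeis, \emph{Stability of vector bundles and extremal metrics}, Invent. Math. 92 (1988), 403--407.

\bibitem{CS} D. Cartwright, T. Steger, \emph{Enumeration of the 50 fake projective planes}, C. R. Math. Acad. Sci. Paris 348 (2010), 11--13, and the accompanying tables.

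\bibitem{Cat} F. Catanese, \emph{Fibred K\"ahler and quasi-projective groups}, Adv. Geom. (2003), suppl., S13--S27.

\bibitem{Hir} H. Hironaka, \emph{An example of a non-K\"ahlerian complex-analytic deformation of K\"ahlerian complex structures}, Ann. of Math. 75 (1962), 190--208.

\bibitem{JSS} W. Jian, Y. Shi, J. Song, \emph{A remark on constant scalar curvature K\"ahler metrics on minimal models}, Proc. Amer. Math. Soc. 147 (2019), 3507--3513.

\bibitem{LS} C. LeBrun, S. Simanca, \emph{Extremal K\"ahler metrics and complex deformation theory}, Geom. Funct. Anal. 4 (1994), 298--336.

\bibitem{Lev} M. Levine, \emph{A remark on extremal K\"ahler metrics}, J. Differential Geom. 21 (1985), 73--77.

\bibitem{Mum1} D. Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES 9 (1961), 5--22.

\bibitem{Mum2} D. Mumford, \emph{An algebraic surface with $K$ ample, $(K^2)=9$, $p_g=q=0$}, Amer. J. Math. 101 (1979), 233--244.

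\bibitem{Ross} J. Ross, \emph{Unstable products of smooth curves}, Invent. Math. 165 (2006), 153--162.

\bibitem{RT} J. Ross, R. Thomas, \emph{An obstruction to the existence of constant scalar curvature K\"ahler metrics}, J. Differential Geom. 72 (2006), 429--466.

\bibitem{ST} S. Schreieder, L. Tasin, \emph{K\"ahler structures on spin $6$-manifolds}, arXiv:1606.09237.

\bibitem{SS} R. Seyyedali, G. Sz\'ekelyhidi, \emph{Extremal metrics on blowups along submanifolds}, J. Differential Geom. 114 (2020), 171--192.

\bibitem{Shu} Y. Shu, \emph{Compact complex surfaces and constant scalar curvature K\"ahler metrics}, arXiv:math/0612013.

\bibitem{Siu} Y.-T. Siu, \emph{The complex-analyticity of harmonic maps and the strong rigidity of compact K\"ahler manifolds}, Ann. of Math. 112 (1980), 73--111.

\bibitem{SD1} Z. Sj\"ostr\"om Dyrefelt, \emph{Existence of cscK metrics on smooth minimal models}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 23 (2022).

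\bibitem{SD2} Z. Sj\"ostr\"om Dyrefelt, \emph{CscK metrics on birational models of projective varieties}, arXiv:2608.03572.

\bibitem{Song} J. Song, \emph{Nakai--Moishezon criterions for complex Hessian equations}, arXiv:2012.07956.

\bibitem{Voi} C. Voisin, \emph{On the homotopy types of compact K\"ahler and complex projective manifolds}, Invent. Math. 157 (2004), 329--343.

\end{thebibliography}

\end{document}
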